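# Wilf's Tableau Identity Proved by Recoloring Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_k(n)$ count the permutations of $n$ letters with no increasing subsequence longer than $k$, and let $y_k(n)$ count the standard tableaux with $n$ squares and at most $k$ rows. Wilf deduced from determinant formulas that, for even $k$,
$$\binom{2n}{n}u_k(n)=\sum_r(-1)^r\binom{2n}{r}y_k(r)\,y_k(2n-r),$$
and he asked for a combinatorial proof. We give one, consisting of an explicit sign-reversing involution on pairs of tableaux and an explicit bijection from its fixed points to the objects counted on the left. The construction also yields a companion identity for odd $k$. It applies to column-strict tableaux and preserves their content, so it proves the corresponding Schur function identities as well.

## Introduction

The Robinson–Schensted correspondence shows that the number $u_k(n)$ of permutations of $n$ letters with no increasing subsequence longer than $k$ is $\sum f_\lambda^2$. Here $f_\lambda$ is the number of standard tableaux of shape $\lambda$, and $\lambda$ runs over the partitions of $n$ with at most $k$ rows. Let $y_k(n)=\sum f_\lambda$ be the sum of first powers over the same shapes. In 1992 Wilf [17] found that for even $k$ the second sequence determines the first:
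$$\binom{2n}{n}u_k(n)=\sum_{r=0}^{2n}(-1)^r\binom{2n}{r}\,y_k(r)\,y_k(2n-r).\tag{I.1}$$
His proof rests on Gessel's determinants of Bessel functions [11]. The problem of proving (I.1) combinatorially appears in his list of unsolved problems [18].

The right side of (I.1) counts, with signs, pairs of involutions on complementary subsets of $\{1,\dots,2n\}$, neither having a decreasing subsequence longer than $k$. Without this restriction there is a well-known cancellation: move a fixed point from one involution to the other. With the restriction this fails, since the new fixed point may complete a decreasing subsequence of length $k+1$.

We shall solve Wilf's problem by supplying the missing cancellation. Fix any $k\ge1$ and put
$$a=\lceil k/2\rceil,\qquad b=\lfloor k/2\rfloor .$$
Our construction proves
$$\binom{2n}{n}u_k(n)=\sum_{r=0}^{2n}(-1)^r\binom{2n}{r}\,y_{2b}(r)\,y_{2a}(2n-r),\tag{I.2}$$
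which is (I.1) when $k$ is even. In fact it proves the Schur function identity
$$\Bigl(\sum_{\ell(\lambda)\le 2a}s_\lambda\Bigr)\Bigl(\sum_{\ell(\mu)\le 2b}(-1)^{|\mu|}s_\mu\Bigr)
=\sum_{\ell(\nu)\le k}s_\nu^2\;+\;(a-b)\sum_{\ell(\nu)\le k}s_\nu\,s_{\nu+(1^k)},\tag{I.3}$$
where $\ell$ denotes the number of rows. Formula (I.2) is the coefficient of $x_1x_2\cdots x_{2n}$ in (I.3). We use neither determinants nor the involution principle.

As an algebraic identity, (I.3) is known for even $k$. It belongs to the factorizations of unitary group integrals studied by Baik and Rains [2]. After conjugating all shapes, it is also a case of the character factorizations of Ciucu and Krattenthaler [5]. We have not seen the odd case stated in this form, though it should be accessible by the same algebra.

The closest combinatorial work is that of Ayyer and Fischer [1]. They prove such character factorizations by passing from Gelfand–Tsetlin patterns to weighted matchings, averaging the weights, and applying Ciucu's theorem on symmetric graphs [4]. We know of no earlier sign-reversing involution on the pairs of tableaux in (I.1). The ideas of folding along an axis and of recoloring two superimposed path systems are familiar from [4] and from Fulmek and Kleber [8]. What we add is a recoloring that accounts exactly for the signs, together with the unfolding of the configurations that survive it.

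We begin by recalling the facts about insertion that we need, along with the algebraic proof for even $k$. We then construct the involution and the bijection, and close with examples.

## 1. Background

Fix $N\ge0$. A *tableau* has weakly increasing rows and strictly increasing columns. Unless we say otherwise, its entries lie in $\{1,\dots,N\}$. Its *content* records how often each entry occurs, and the content of a pair of tableaux is the sum of their contents. A *horizontal strip* is a skew shape with no two squares in the same column. We write $\mathsf P(w)$ for the insertion tableau of a word $w$.

We use four classical facts, all of which can be found in [9, Chapters 1–4 and Appendix A]. The first goes back to Knuth [14].

**(T1)** The Robinson–Schensted–Knuth correspondence gives a bijection between tableaux and symmetric $N\times N$ matrices $A$ of nonnegative integers. The content of the tableau is the vector of row sums of $A$. Its number of rows is the greatest length of a *decreasing chain* in $A$, that is, a sequence of nonzero entries whose row indices strictly increase and whose column indices strictly decrease.

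**(T2)** The number of rows of $\mathsf P(w)$ is the greatest length of a strictly decreasing subsequence of $w$. Deleting all copies of the largest letter from $w$ deletes them from $\mathsf P(w)$ and changes nothing else.

**(T3)** Fix an ordered alphabet and a shape $\mu$. Column insertion, $(v,\mathsf P(w))\mapsto \mathsf P(vw)$, is a bijection from pairs consisting of a weakly increasing word and a tableau of shape $\mu$ to tableaux whose shape is $\mu$ plus a horizontal strip.

**(T4)** Schützenberger's evacuation is an involution on tableaux which preserves the shape and reverses the content vector.

It will be convenient to regard shapes as arrangements of particles. A *configuration* is a set $\alpha=\{\alpha_1<\dots<\alpha_m\}$ of integers, the occupied *sites*. A *move* carries one particle across a *bond* $\{s,s+1\}$ to an empty site. We say that $\beta$ comes from $\alpha$ by a *right sweep* if
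$$\alpha_j\le\beta_j<\alpha_{j+1}\qquad(1\le j\le m),\tag{1.1}$$
where $\alpha_{m+1}=\infty$.

A right sweep is the same thing as a sequence of rightward moves across strictly increasing bonds. Indeed, given (1.1), we move the first particle, then the second, and so on. Conversely, particle $j$ can reach $\alpha_{j+1}$ only after particle $j+1$ has crossed a bond further right. A *left sweep* is a right sweep run backward. The *size* of a sweep is its number of moves, which may be zero.

A shape $\lambda$ with at most $m$ rows is encoded by the configuration
$$\alpha_j=\lambda_{m+1-j}+j\qquad(1\le j\le m).\tag{1.2}$$
The empty shape becomes $\{1,\dots,m\}$, and adding a horizontal strip becomes a right sweep. Site $1$ is occupied exactly when $\ell(\lambda)<m$.

Finally we recall why (I.3) holds for $k=2m$. This is not needed below, but it shows what to look for. Put $g_r=\sum_i h_ih_{i+r}$, where the $h_i$ are the complete symmetric functions. By formulas of Gordon [13] and Gessel [11], the identity is equivalent to
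$$\det\bigl(g_{i-j}+g_{i+j-1}\bigr)_{1\le i,j\le m}\;\det\bigl(g_{i-j}-g_{i+j-1}\bigr)_{1\le i,j\le m}=\det\bigl(g_{i-j}\bigr)_{1-m\le i,j\le m}.\tag{1.3}$$
Pairing the index $s$ with $1-s$ puts the matrix on the right in the block form $\left(\begin{smallmatrix}X&Y\\Y&X\end{smallmatrix}\right)$, whose determinant is $\det(X+Y)\det(X-Y)$.

## 2. Results

What should the pairing of $s$ with $1-s$ mean for tableaux? The two factors on the left of (1.3) suggest two systems of particles on the positive sites, while the right side suggests one system on all of $\mathbb Z$. This leads to the following plan.

1. Encode two tableaux by a red walk and a blue walk on the positive sites.
2. Superimpose the walks, and cancel pairs of opposite sign by exchanging colors.
3. Unfold each surviving pair into one walk on $\mathbb Z$.
4. Rearrange this walk so that all rightward moves come first, and read off two new tableaux.

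We start with the encoding. An *$m$-walk* is a motion of $m$ particles on the positive sites which begins and ends at $\{1,\dots,m\}$ and consists of $N$ *rounds*. A round is a left sweep, followed by some number of *pauses*, followed by a right sweep. Nothing moves during a pause, and pauses are allowed only when site $1$ is occupied. The *length* of a round is its number of moves and pauses. The *content* of a walk is the list of the lengths of its rounds. In the *standard case*, the one needed for (I.2), each letter occurs once in the pair of tableaux and so accounts for a single step.

The first proposition is essentially known. Its standard case was proved by Eu, Fu, Hou and Hsu [6]. The bijection we use is the oscillating tableau construction of Sundaram [16], read in terms of nestings as in [3, 15].

**Proposition 1.** *There is a content-preserving bijection between tableaux with at most $2m$ rows and $m$-walks.*

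*Proof.* Let $A$ be the symmetric matrix of an arbitrary tableau. Call $(h,j)$ an *arc* if $h<j$ and $A_{hj}>0$. A *$p$-nest* is a set of arcs $(h_1,j_1),\dots,(h_p,j_p)$ with
$$h_1<\dots<h_p<j_p<\dots<j_1 .$$
It *surrounds* $i$ if $h<i<j$ for each of its arcs $(h,j)$.

Suppose a decreasing chain has $p$ entries above the diagonal and $q$ below it. It has at most one entry on the diagonal. The entries above form a $p$-nest, the transposes of those below form a $q$-nest, and both nests surround the diagonal entry if there is one. Conversely, a nest and its transpose form a decreasing chain, to which any nonzero diagonal entry surrounded by the nest can be added. By (T1), the tableau therefore has at most $2m$ rows if and only if
$$\text{there is no $(m+1)$-nest, and no $m$-nest surrounds an $i$ with $A_{ii}>0$.}\tag{2.1}$$

Let $v_i$ be the weakly increasing word with $A_{ij}$ copies of the letter $-j$ for each $j>i$. Starting from the empty word $w_0$, obtain $w_i'$ from $w_{i-1}$ by deleting all copies of $-i$, and put $w_i=v_iw_i'$. Let $\lambda^i$ and $\mu^i$ be the shapes of $\mathsf P(w_i)$ and $\mathsf P(w_i')$. No letter of $w_{i-1}$ exceeds $-i$. Hence, by (T2) and (T3),
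$$\varnothing=\lambda^0\supseteq\mu^1\subseteq\lambda^1\supseteq\mu^2\subseteq\cdots\supseteq\mu^N\subseteq\lambda^N=\varnothing,\tag{2.2}$$
and consecutive shapes differ by horizontal strips.

Every such sequence arises from exactly one choice of the off-diagonal entries of $A$. To see this, work backward from the empty tableau $\mathsf P(w_N)$. By (T3), $\mathsf P(w_i)$ and $\mu^i$ determine $v_i$ and $\mathsf P(w_i')$. Filling $\lambda^{i-1}/\mu^i$ with the letter $-i$ then gives $\mathsf P(w_{i-1})$.

A strictly decreasing subsequence of $w_i$ takes at most one letter from each $v_h$. Such subsequences thus correspond to nests whose arcs satisfy $h\le i<j$, and every nest is of this kind for some $i$. In the same way, those of $w_i'$ correspond to nests surrounding $i$. By (T2), condition (2.1) says that $\ell(\lambda^i)\le m$ for all $i$, and that $\ell(\mu^i)<m$ whenever $A_{ii}>0$.

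Now encode (2.2) by (1.2), and make $A_{ii}$ pauses at $\mu^i$. The conditions just found say precisely that the result is an $m$-walk. Round $i$ has length
$$|\lambda^{i-1}/\mu^i|+A_{ii}+|\lambda^i/\mu^i|=\sum_jA_{ij},$$
so content is preserved. **QED**

Let $\mathcal X$ be the set of pairs $(P,Q)$ in which $P$ has at most $2a$ rows and $Q$ has at most $2b$ rows. Give $(P,Q)$ the sign $(-1)^{|Q|}$, where $|Q|$ is the number of squares of $Q$. We identify $P$ with a *red* $a$-walk and $Q$ with a *blue* $b$-walk. The blue walk returns to its starting point, so it makes an even number of moves. Thus
$$\operatorname{sign}(P,Q)=(-1)^{\text{number of blue pauses}}.\tag{2.3}$$

We merge the two walks round by round. First come the leftward moves of both colors, in decreasing order of bonds. Then come the pauses, and then the rightward moves in increasing order of bonds. If both colors cross the same bond in the same sweep, they do so together in a *double move*. Forgetting the colors leaves an object of the following kind.

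A *skeleton* is a sequence $M_0,\dots,M_L$ of functions from the positive sites to $\{0,1,2\}$, with
$$M_0=M_L=\mathbf 1_{\{1,\dots,a\}}+\mathbf 1_{\{1,\dots,b\}}.$$
Step $t$, from $M_{t-1}$ to $M_t$, is a single move, a double move, or a pause. Pauses require site $1$ to be occupied. The steps are divided into $N$ rounds. Each round consists of leftward moves across strictly decreasing bonds, then pauses, then rightward moves across strictly increasing bonds. A double move contributes two to the length of its round, so the skeleton determines the content. We call a round *crowded* if it has pauses and site $1$ holds two particles during them.

In how many ways can the colors be restored? A site with two particles has one of each color, so only the sites with one particle are in question. Form a graph whose *nodes* are the pairs $(t,s)$ with $M_t(s)=1$. It has edges of two kinds, *equal* and *opposite*, and step $t$ contributes them as follows.

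If site $s$ holds one particle and is not an end of a bond crossed in step $t$, join $(t-1,s)$ to $(t,s)$ by an equal edge. When step $t$ is a pause and $s=1$, call this a *pause edge*. If step $t$ is a single move from $s$ to $s'$, add one more edge:
$$\begin{array}{c|c|c}
\bigl(M_{t-1}(s),\,M_{t-1}(s')\bigr)&\text{nodes joined}&\text{kind}\\ \hline
(1,0)&(t-1,s),\ (t,s')&\text{equal}\\
(2,1)&(t-1,s'),\ (t,s)&\text{equal}\\
(1,1)&(t-1,s),\ (t-1,s')&\text{opposite}\\
(2,0)&(t,s),\ (t,s')&\text{opposite}
\end{array}\tag{2.4}$$

A node $(t,s)$ meets one edge from step $t$ if $t>0$, and one from step $t+1$ if $t<L$. For even $k$ there are no nodes at times $0$ and $L$, so the graph is a disjoint union of *cycles*, possibly of length two. For odd $k$ there is also one *path*, from $(0,a)$ to $(L,a)$. We order the nodes lexicographically, and we order the cycles by their first nodes.

A red and blue coloring of the nodes is *proper* if equal edges join nodes of the same color, opposite edges join nodes of different colors, and, for odd $k$, the node $(0,a)$ is red.

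**Proposition 2.** *Fix a skeleton.*

*(i) An element of $\mathcal X$ with this skeleton amounts to a proper coloring together with, for each crowded round, an integer $q$ satisfying $0\le q\le c$. Here $c$ is the number of pauses in the round and $q$ is the number of blue ones.*

*(ii) Each cycle has exactly two proper colorings, which differ by exchanging the colors. The path has exactly one.*

*(iii) In a proper coloring, all pause edges of a given cycle have the same color, and all pause edges of the path are red.*

*Proof.* Any coloring of the nodes determines a red configuration and a blue configuration at each time. Uninvolved particles stay in place exactly when the first family of equal edges is respected. A double move imposes no further condition.

Consider a single move from $s$ to $s'$. In case $(1,0)$ the particle keeps its color. In case $(2,1)$ the moving particle has the color absent from $s'$, so the one left behind has the color that was at $s'$. In case $(1,1)$ two particles come to share a site, and in case $(2,0)$ two particles cease to share one. In these last two cases their colors must differ. In each case the condition is also sufficient for the step to be a move in exactly one color. These are the conditions (2.4).

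A proper coloring therefore gives red and blue motions that start at $\{1,\dots,a\}$ and $\{1,\dots,b\}$. They also end there, because the number of particles of each color is conserved. Their moves form sweeps because the bonds in the skeleton are strictly monotone. In a round that is not crowded, every pause belongs to the color occupying site $1$. In a crowded round the pauses can be shared arbitrarily. This proves (i).

Define the *index* of a node $(t,s)$ to be the number of nodes $(t,s'')$ with $s''\le s$. A step either leaves the singly occupied sites unchanged, shifts one of them to an adjacent site, or creates or destroys two adjacent ones. Hence equal edges join indices of the same parity, while opposite edges join consecutive indices. Coloring the odd indices red and the even indices blue is therefore proper. On a connected component, the color of one node determines all the others. This gives (ii).

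Finally, both ends of a pause edge have index $1$, and so does $(0,a)$ when $k$ is odd. This gives (iii). **QED**

We can now define the involution $\theta$ on $\mathcal X$. It never changes the skeleton.

**Case I:** Some crowded round has $q$ odd or $q<c$. In the first such round, replace $q$ by $q+1$ if $q$ is even, and by $q-1$ if $q$ is odd.

**Case II:** Case I does not apply, and some cycle has an odd number of pause edges. Exchange the colors on the first such cycle.

**Case III:** Neither case applies. Then $\theta$ does nothing.

In the standard case a crowded round has $c=1$. Case I is then the old device of transferring a fixed point, applied to the first fixed point that can legally be transferred. Case II supplies the rest of the cancellation.

To describe what survives, consider $k$ particles on $\mathbb Z$. Call the sites $s\le0$ the *left side* and the sites $s\ge1$ the *right side*. An *inward sweep* consists of a right sweep within the left side and a left sweep within the right side. An *outward sweep* is an inward sweep run backward. A *centered round* is an inward sweep, then $c$ *central steps*, then an outward sweep. The central steps obey these rules:

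- If exactly one of the sites $0,1$ is occupied, then $c$ is arbitrary, and that particle crosses the bond $\{0,1\}$ exactly $c$ times.
- If both are occupied, then $c$ is even and nothing moves.
- If neither is occupied, then $c=0$.

The length of the round is $c$ plus the sizes of its sweeps. Put $O=\{1-b,\dots,a\}$. A *centered walk* is a sequence of $N$ centered rounds which starts at $O$ and ends at $O$ or, if $k$ is odd, at either $O$ or its translate $O-1$. In the standard case this is just an arbitrary sequence of $N$ moves with these endpoints.

**Proposition 3.** *The map $\theta$ is a content-preserving involution which reverses the sign of every pair it moves. Its fixed points are positive, and they are in content-preserving bijection with the centered walks.*

*Proof.* The change in Case I leaves $q$ odd or less than $c$, so the same round is chosen again and the change is undone. In Case II the chosen cycle depends only on the skeleton, and the numbers $q$ are untouched. Thus $\theta$ is an involution. It preserves content because it preserves the skeleton.

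Case I changes the number of blue pauses by one, and Case II changes it by an odd number. By (2.3), both reverse the sign. At a fixed point, $q=c$ is even in every crowded round, and every cycle has an even number of pause edges. Proposition 2(iii) shows that the total number of blue pauses is then even.

Call a skeleton *even* if each crowded round has an even number of pauses and each cycle has an even number of pause edges. The fixed points of $\theta$ are exactly the properly colored even skeletons.

Now fold a centered walk. Regard a particle at $s\ge1$ as a red particle at $s$, and a particle at $s\le0$ as a blue particle at $1-s$. Merge the sweeps as before, and record each central step as a pause. We obtain a skeleton whose crowded rounds have even numbers of pauses, together with a coloring of its nodes. A particle crossing $\{0,1\}$ stays at the folded site $1$ but changes color. The coloring thus obeys the rules for a proper coloring, except that pause edges now count as opposite. Call such a coloring *twisted*.

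Conversely, the check of (2.4) in Proposition 2 shows that every twisted coloring of such a skeleton unfolds to a unique centered walk. For odd $k$ this walk ends at $O$ if $(L,a)$ is red, and at $O-1$ if $(L,a)$ is blue.

By Proposition 2(ii), each cycle had an even number of opposite edges before its pause edges were changed. It therefore admits a twisted coloring exactly when it has an even number of pause edges. In that case the color of its first node is arbitrary and determines the rest. The path always has exactly one twisted coloring. So the centered walks are exactly the even skeletons with twisted colorings.

The required bijection replaces a proper coloring by the twisted coloring that agrees with it at the first node of every component. **QED**

It remains to straighten a centered walk. We do this by a local rule that exchanges a downward step with an upward one. Rules of this kind were introduced for single squares by Garsia and McLarnan [10] and by Fomin, and were extended to strips in [7]. The first two parts of the next proposition are that familiar rule, written for particles on $\mathbb Z$. The connection between closed walks and $\binom{2n}{n}u_k(n)$ also appears in [12].

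Let $\alpha$ and $\gamma$ be configurations of $k$ particles on $\mathbb Z$, and put
$$l_j=\min(\alpha_j,\gamma_j),\qquad h_j=\max(\alpha_j,\gamma_j).$$
Let $E(\alpha,\gamma)$ be the set of integer vectors $e=(e_0,e_1,\dots,e_{k-1})$ with
$$e_0\ge0,\qquad 0\le e_j\le l_{j+1}-h_j-1\quad(1\le j<k).\tag{2.5}$$
Write $|e|$ for the sum of the entries of $e$.

**Proposition 4.** *Each of the following sets of motions from $\alpha$ to $\gamma$ is in explicit bijection with $E(\alpha,\gamma)$:*

*(i) right sweeps followed by left sweeps;*

*(ii) left sweeps followed by right sweeps;*

*(iii) centered rounds.*

*In (i) and (ii), the right sweep has size $|e|+\sum_j(h_j-\alpha_j)$ and the left sweep has size $|e|+\sum_j(h_j-\gamma_j)$. In (iii), the length of the round is the sum of these two numbers.*

*Proof.* In (i), by (1.1), the intermediate configuration $\beta$ is subject only to
$$h_j\le\beta_j<l_{j+1},\tag{2.6}$$
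where $l_{k+1}=\infty$. Put $e_j=\beta_j-h_j$ for $j<k$, and $e_0=\beta_k-h_k$. In (ii) it is subject only to
$$h_{j-1}<\beta_j\le l_j,\tag{2.7}$$
where $h_0=-\infty$. Put $e_{j-1}=l_j-\beta_j$ for all $j$. Both maps are bijections onto (2.5), and the sizes are as stated.

For (iii), let $p$ and $p'$ be the numbers of particles of $\alpha$ and $\gamma$ on the left side. If $|p-p'|\ge2$, there is no centered round. There is also no vector $e$, since two consecutive particles change sides and so $l_{j+1}\le0<h_j$ for some $j$. In the remaining cases, let $\beta$ be the configuration after the inward sweep.

Suppose $p=p'+1$. Particle $p$ must go to site $0$, cross the central bond an odd number $c$ of times, and continue to $\gamma_p$. The conditions on the other particles are exactly (2.6) for $j<p$ and (2.7) for $j>p$. Put
$$e_j=\beta_j-h_j\quad(j<p),\qquad e_{j-1}=l_j-\beta_j\quad(j>p),\qquad e_0=(c-1)/2 .$$
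This is a bijection onto (2.5). The case $p'=p+1$ follows by running the round backward.

Suppose $p=p'$. Then $c=2w$ is even, and the outward sweep also starts from $\beta$. The conditions are (2.6) for $j<p$ and (2.7) for $j>p+1$, and we use these particles as above to define every $e_j$ other than $e_0$ and $e_p$. Assume first that $0<p<k$, and put
$$u=\beta_p-h_p,\qquad v=l_{p+1}-\beta_{p+1},\qquad G=-h_p,\qquad H=l_{p+1}-1 .$$
The remaining conditions are $0\le u\le G$, $0\le v\le H$ and $w\ge0$, with $w=0$ unless $u=G$ or $v=H$. Define
$$(e_p,e_0)=\begin{cases}(u,\;v+w)&\text{if }w=0\text{ or }v=H,\\[2pt] (G+v+1,\;w-1)&\text{otherwise.}\end{cases}\tag{2.8}$$
The first line gives each pair with $0\le e_p\le G$ and $e_0\ge0$ exactly once. In the second line we have $u=G$, $v<H$ and $w\ge1$, and we get each pair with $G<e_p\le G+H$ and $e_0\ge0$ exactly once. Since $G+H=l_{p+1}-h_p-1$, this is the range (2.5). In both lines $e_p+e_0=u+v+w$.

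If $p=0$, only $v$ and $w$ are present, with $w=0$ unless $v=H$. Then $e_0=v+w$ takes each nonnegative value once. If $p=k$, we likewise put $e_0=u+w$.

In every case the round has length $\sum_j(h_j-l_j)+2|e|$, as claimed. **QED**

Let $\mathcal Y$ be the set of pairs $(S,T)$ of tableaux with at most $k$ rows such that either $\operatorname{sh}(T)=\operatorname{sh}(S)$, or $k$ is odd and $\operatorname{sh}(T)=\operatorname{sh}(S)+(1^k)$. The following proposition completes the solution of Wilf's problem.

**Proposition 5.** *For every $k\ge1$ there is an explicit content-preserving bijection from the fixed points of $\theta$ to $\mathcal Y$. Together with $\theta$, it proves (I.3), (I.2) and (I.1).*

*Proof.* Turn a fixed point into a centered walk by Proposition 3. By parts (iii) and (i) of Proposition 4, replace round $i$ by a right sweep $R_i$ followed by a left sweep $L_i$. This keeps the endpoints and the length of the round. The walk now has the form
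$$R_1L_1R_2L_2\cdots R_NL_N .$$

Parts (ii) and (i) of Proposition 4 reversibly exchange a left sweep with the right sweep that follows it, preserving both sizes. Use them to bring $R_2$ in front of $L_1$, then $R_3$ in front of $L_2$ and $L_1$, and so on. We reach a walk of the form
$$R_1R_2\cdots R_N\,L_1L_2\cdots L_N ,$$
and every walk of this form with the allowed endpoints is reached exactly once.

Read configurations as shapes by (1.2), translated so that $O$ is the empty shape. The right sweeps add horizontal strips. Filling the $i$th strip with $i$ gives a tableau $S$ of some shape $\nu$ with at most $k$ rows.

Next run the left sweeps backward from the end of the walk, taking the final configuration as the empty shape. This gives a second tableau. Its shape is $\nu$ if the walk ends at $O$, and $\nu+(1^k)$ if it ends at $O-1$. Its content lists the sizes of $L_N,\dots,L_1$. Let $T$ be its evacuation. By (T4), the number of $i$'s in $(S,T)$ is the size of $R_i$ plus the size of $L_i$, which is the length of round $i$. Every step is invertible, so we have the bijection.

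The left side of (I.3), in $N$ variables, is the signed content generating function of $\mathcal X$. The right side is the content generating function of $\mathcal Y$. Hence (I.3) follows.

Finally take $N=2n$ and content $(1,\dots,1)$. There are $\binom{2n}{r}y_{2b}(r)y_{2a}(2n-r)$ pairs in $\mathcal X$ with $|Q|=r$. A pair in $\mathcal Y$ with $2n$ squares must have equal shapes, since otherwise its total size $2|\nu|+k$ is odd. It therefore amounts to an $n$-subset of $\{1,\dots,2n\}$, namely the entries of $S$, and two standard tableaux of the same shape with at most $k$ rows. The inverse Robinson–Schensted correspondence turns these into a permutation with no decreasing subsequence longer than $k$. Its reversal is one of the permutations counted by $u_k(n)$. This proves (I.2), and with it (I.1). **QED**

We illustrate the construction with $k=2$ and $N=6$. Tableaux are written row by row, longest row first, with slashes between the rows. Each color has one particle, and we display $M_t$ as the multiset of the two positions.

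First let $P=2\,5$ and $Q=1\,4/3\,6$. The red involution has fixed points $2$ and $5$, and the blue one has arcs $(1,3)$ and $(4,6)$. Neither fixed point can be transferred, since each is surrounded by a blue arc. The skeleton is
$$11\to12\xrightarrow{\text{pause}}12\to11\to12\xrightarrow{\text{pause}}12\to11 .$$
It has two cycles, each with one pause edge. Exchanging the colors on the first makes the arc $(1,3)$ red and the fixed point $2$ blue. Thus
$$\theta\,(2\,5,\ \ 1\,4/3\,6)=(1\,5/3,\ \ 2\,4/6),$$
and the sign has changed.

Now let $P=2\,4$ and $Q=1\,3/5\,6$. The blue arcs are $(1,5)$ and $(3,6)$, and the skeleton is
$$11\to12\xrightarrow{\text{pause}}12\to13\xrightarrow{\text{pause}}13\to12\to11 .$$
There is one cycle, with two pause edges, so this pair is fixed by $\theta$. Its first node $(1,1)$ is red, and the twisted coloring unfolds to
$$\{0,1\}\to\{-1,1\}\to\{-1,0\}\to\{-2,0\}\to\{-2,1\}\to\{-1,1\}\to\{0,1\}.$$
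The rightward moves occur in rounds $4,5,6$. Bringing them to the front gives
$$\{0,1\}\to\{0,2\}\to\{1,2\}\to\{1,3\}\to\{0,3\}\to\{0,2\}\to\{0,1\},$$
from which $S=4\,6/5$ and $T=1\,3/2$. The pair $(P,Q)$ thus corresponds to the subset $\{4,5,6\}$ and the permutation $312$, the reversal of $213$.

We conclude with two remarks. First, Propositions 2, 3 and 5 give both sides of (I.2) a common expression with no signs:
$$\binom{2n}{n}u_k(n)=\sum 2^{\text{number of cycles}},$$
where the sum runs over the even skeletons with $2n$ rounds, all of length one.

Second, the maps are efficient. Computing $\theta$ takes the insertions of Proposition 1, one traversal of the graph, and the inverse insertions. The bijection of Proposition 5 adds $N$ conversions of rounds, $\binom N2$ exchanges and one evacuation. In particular, the involution and the bijection proving (I.1) can be computed and inverted in time polynomial in $n$ and $k$.
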